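\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pv}{\mathrm{p.v.}}

\title{Breakdown of the Inhomogeneous Muskat Problem\\ at the Permeability Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existence theory for the Muskat problem in a two-layer porous medium requires the fluid interface to stay away from the permeability jump. We study interfaces that meet the jump, for fluids of equal viscosity in the stable regime. We prove that a slightly perturbed flat front, pushed from a less permeable layer into a more permeable one, cannot get through as a graph. This holds for every permeability contrast, every speed and every non-constant bounded profile of small enough amplitude. We also prove that an interface which initially crosses the jump transversally overturns at once, with an explicit overhang of length proportional to $t\log(1/t)$. Both results concern weak solutions and assume no regularity of the interface at positive times.
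\end{abstract}

\section{Introduction}
Porous rock is layered, and a front between two fluids that is driven through it will eventually meet a boundary between layers. The inhomogeneous Muskat problem is the basic model of this situation. We consider it in the plane, with points $z=(x,y)$, for two fluids of equal viscosity. In suitable units, Darcy's law and incompressibility read
\begin{equation}\label{darcy}
\frac{u}{\kappa}=-\nabla p-\rho e_2,\qquad \nabla\cdot u=0,
\end{equation}
where $u$ is the velocity, $p$ the pressure, $\kappa$ the permeability and $e_2=(0,1)$. The density is transported,
\begin{equation}\label{transport}
\partial_t\rho+\nabla\cdot(\rho u)=0 .
\end{equation}
The two soils and the two fluids are described by
\[
\kappa=\begin{cases}\kappa_1&\text{if }y>0\\ \kappa_2&\text{if }y<0\end{cases}
\qquad\text{and}\qquad
\rho=\begin{cases}0&\text{if }y>f(x,t)\\ 1&\text{if }y<f(x,t),\end{cases}
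\]
with $\kappa_1,\kappa_2>0$, and we set
\[
[\kappa]=\kappa_1-\kappa_2,\qquad A=\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2}.
\]
Far from the interface the velocity tends to $Ve_2$. The flow is driven by gravity alone if $V=0$, and is a displacement if $V\neq0$. For a regular interface, \eqref{transport} is the contour equation $\partial_tf=u\cdot(-\partial_xf,1)$. Since the viscosities are equal, the Rayleigh--Taylor condition says that the heavy fluid lies below the light one. It fails when the interface overturns.

For $A=0$ the stable regime is well understood. We refer to \cite{CG1} for local well-posedness, and to \cite{CCGS}, \cite{Cameron}, \cite{GGPS} and the references therein for global results. Some graphs overturn in finite time \cite{CCFGL} and then lose smoothness \cite{CCFG}. Such data must be steep, because slopes below one obey a maximum principle \cite{CG2}.

For $A\ne0$, local well-posedness and turning from large data were obtained in \cite{BCG}; see also \cite{GG} and \cite{PC}. Global existence and decay for small data were proved in \cite{GS} and \cite{AG}. Our starting point is the work of Patel and Shankar \cite{PS}, who prove global existence, analyticity and decay for data of medium size, allowing a viscosity jump. In all these works the interface is separated from the permeability jump. In \cite{PS} this is enforced by a condition on the amplitude, in addition to the condition on the critical norm.

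Much less is known about contact. Zlato\v{s} \cite{Z1}, \cite{Z2} treats interfaces that touch an impermeable bottom. He shows that zero contact angle is the appropriate setting there, and that small smooth data touching the bottom lose $C^{2,\gamma}$ regularity in finite time while their slope remains small. In hydrology, Mualem \cite{Mualem} found that a steady interface is refracted by a layer boundary at definite angles; see also \cite{BS} for the unsteady case. We know of no rigorous result on the evolution of an interface that passes through a permeability jump.

In this paper we show that the separation assumption is essential. Once the interface meets the jump, the stable regime breaks down for data that are as small and as smooth as one likes, and no weakening of the regularity of the graph restores solvability.

\section{Main Results}
We call $(\sigma,u)$ a \emph{Darcy pair} if $u\in L^2_{loc}(\R^2)$ and \eqref{darcy} holds in distributions with $\sigma$ in place of $\rho$.

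\begin{definition}
A \emph{weak solution} on $[0,T]$ with datum $f_0$ consists of a weak-$*$ continuous map $\rho:[0,T]\to L^\infty(\R^2;[0,1])$ with $\rho(0)=\one_{y<f_0(x)}$ and a field $u\in L^\infty(0,T;L^2_{loc})$. We require that \eqref{transport} holds in distributions, and that for every $t$ the pair $(\rho(t),u(t))$ is a Darcy pair with
\[
\lim_{R\to\infty}R^{-2}\int_{B(0,R)}|u(t)-Ve_2|^2=0 .
\]
It is a \emph{graph solution} if for a.e.\ $t$ we have $\rho(t)=\one_{y<f(x,t)}$ for some measurable $f(\cdot,t)$.
\end{definition}

Bounded classical or Lipschitz solutions of the contour equation, decaying or periodic, are graph solutions. The flat front $f=-h+Vt$ is one, and it passes through the jump at time $h/V$. Our main theorem says that its perturbations do not.

\begin{theorem}\label{main}
Suppose $\kappa_1>\kappa_2$, $V>0$, $h>0$ and $T>h/V$. Let $g_0\in L^\infty(\R)$ be non-constant. There is $a_0>0$ such that, whenever
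\[
0<a<a_0\qquad\text{and}\qquad\|f_0-(-h+ag_0)\|_{L^\infty}\le a_0a,
\]
there is no graph solution on $[0,T]$ with datum $f_0$.
\end{theorem}

For example, the theorem applies to $f_0=-h+a\cos x$ and to $f_0=-h+ae^{-x^2}$ for all small $a>0$. By the symmetry $(y,\rho)\mapsto(-y,1-\rho)$, it also applies to a front that descends into a more permeable layer. The second theorem needs no imposed flow and no sign condition.

\begin{theorem}\label{instant}
Suppose $\kappa_1\ne\kappa_2$ and $V\in\R$. Let $f_0$ be differentiable at $x_0$, with $f_0(x_0)=0$ and $f_0'(x_0)=m\ne0$. Set $r(t)=t\log(1/t)$. Then every weak solution with datum $f_0$ satisfies
\begin{equation}\label{profile}
\rho\big(x_0+r(t)x,\,r(t)y,\,t\big)\longrightarrow\one_{y<m(x-\kappa(y)\beta_1)},\qquad \beta_1=-\frac{A\,m|m|}{\pi(1+m^2)},
\end{equation}
in $L^1_{loc}(\R^2)$ as $t\to0^+$. In the limit, heavy fluid lies above light fluid along a segment of length $|[\kappa]\beta_1|$. In particular there is no graph solution on any time interval.
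\end{theorem}

\begin{remark}
By Theorem \ref{instant}, the amplitude condition in \cite{PS} cannot be removed, however small the critical norm is. Both theorems assert that a solution either ceases to exist or leaves the stable regime. We do not construct the overturned solutions. We also do not treat unequal viscosities, or a front that enters a less permeable layer.
\end{remark}

We now collect some facts about the velocity. We write $W=(u_1/\kappa,u_2)$, since these are the components that match across $y=0$. Let $\Gamma=\frac1{2\pi}\log|z|$ and $\bar z=(x,-y)$. The Green function of $\nabla\cdot(\kappa^{-1}\nabla)$ is
\begin{equation}\label{green}
G(z,z')=\begin{cases}
\kappa_1\big(\Gamma(z-z')-A\Gamma(z-\bar z')\big)&\text{if }y,y'>0,\\
\kappa_2\big(\Gamma(z-z')+A\Gamma(z-\bar z')\big)&\text{if }y,y'<0,\\
\kappa_2(1+A)\Gamma(z-z')&\text{otherwise.}
\end{cases}
\end{equation}
The $L^2$ velocity generated by a bounded, compactly supported density $\sigma$ is
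\[
K\sigma=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi),\qquad \psi=-\partial_x\int G(\cdot,z')\sigma(z')\,dz' .
\]
We write $\mathcal K\sigma$ for the corresponding $W$, and $K^0$ for the operator $K$ of the uniform medium $\kappa\equiv\kappa_2$. By \eqref{green} and Calder\'on--Zygmund theory, these operators are bounded on $L^p$ for $1<p<\infty$. Off the diagonal, the kernel $\mathsf k$ of $\mathcal K$ is continuous across $y=0$ and $y'=0$, with $|\mathsf k|\le C|z-z'|^{-2}$ and $|\nabla \mathsf k|\le C|z-z'|^{-3}$. The form $\int\sigma'(K\sigma)_2$ is symmetric, and
\[
-\int\sigma(K\sigma)_2=\int\frac{|K\sigma|^2}{\kappa}=\max_{U\in L^2,\ \nabla\cdot U=0}\int\Big(-2\sigma U_2-\frac{|U|^2}{\kappa}\Big).
\]
The last expression increases with $\kappa$. Hence
\begin{equation}\label{signs}
\int\sigma(K\sigma)_2\le-c\|K\sigma\|_{L^2}^2,\qquad\text{and}\qquad \int\sigma(K\sigma-K^0\sigma)_2\le0\quad\text{if }\kappa_1>\kappa_2 .
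\end{equation}
Fix a smooth radial probability density supported in the unit ball, and let $\av W_{z,r}$ be the corresponding average over $B(z,r)$.

\begin{lemma}\label{velocity}
Let $(\sigma,u)$ be a Darcy pair with $|\sigma|\le1$ and $\int_{B(0,R)}|u|^2=O(R^3)$.
\begin{enumerate}
\item[(a)] If $\Omega$ is bounded and open and $z_0\in\Omega$, then in $\Omega$
\[
W(z)=\mathcal K(\sigma\one_\Omega)(z)+\int_{\Omega^c}\big(\mathsf k(z,z')-\mathsf k(z_0,z')\big)\sigma(z')\,dz'+\mathrm{const}.
\]
\item[(b)] For $r\le r'\le2r$ we have $\av W_{z,r}-\av W_{z,r'}=\int j\sigma$, where $j$ is independent of $\sigma$ and $|j(z')|\le Cr(r+|z'-z|)^{-3}$. Moreover $\int_{B(z,r)}|W-\av W_{z,r}|^2\le Cr^2$ and $|\nabla_z\av W_{z,r}|\le C/r$.
\item[(c)] For a weak solution, $|\partial_t\av W_{z,r}|\le C(1+|\av W_{z,r}|)/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $R\to\infty$, the fields $\mathcal K(\sigma\one_{B(0,R)})-\int_{B(0,R)\setminus\Omega}\mathsf k(z_0,\cdot)\sigma$ converge locally in $L^2$. The limit comes from a Darcy pair with density $\sigma$ and logarithmic growth in the mean. Its difference from $W$ comes from a Darcy pair with zero density; let $\psi$ be the stream function of this pair. By the transmission conditions, $\psi(z)-\psi(\bar z)$ and $\psi(z)/\kappa_1+\psi(\bar z)/\kappa_2$ extend from $y>0$ to entire harmonic functions. They are affine by Liouville's theorem, which gives (a).

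Part (b) follows from (a) and the kernel bounds, once one $x$-derivative is moved onto the averaging density. The same argument gives $\|\nabla j\|_{L^2}\le Cr^{-2}$, and $|\nabla j|\le C|z'-z|^{-3}$ outside $B(z,4r)$. Put $b_i=\av W_{z,2^ir}$. Testing \eqref{transport} with $j$ and using (b), we get $|\partial_t(b_i-b_{i+1})|\le C(1+i+|b_0|)/(2^ir)$. Since $b_i\to(0,V)$, summation gives (c).
\end{proof}

\begin{lemma}\label{thin}
Let $(X,\Phi)$ be bi-Lipschitz, area-preserving coordinates on $\R^2$. Let $\sigma$ have compact support, with $|\sigma|\le1$ and $\int|\sigma\Phi|\le\E$. Then $\mathsf a(X)=\int|\sigma|\,d\Phi$ satisfies $\|\mathsf a\|_{L^2}^2\le4\E$, and for all $r>0$
\[
\int_{|\Phi|>r}\big(|\sigma|+|K\sigma|^2+|K^0\sigma|^2\big)\le C\E/r .
\]
\end{lemma}
\begin{proof}
For given $\mathsf a(X)$, the integral $\int|\sigma\Phi|\,d\Phi$ is smallest when $|\sigma|$ is the indicator of a centered interval. This gives the first bound. The part of $\sigma$ in $|\Phi|>r/2$ has mass at most $2\E/r$, and we apply the $L^2$ bound to it. In $|\Phi|>r$, the remaining part generates a velocity bounded by $C\int\mathsf a(X')(|X-X'|+|\Phi|)^{-2}dX'$. The $L^2(dX)$ norm of this is at most $C\|\mathsf a\|_{L^2}/|\Phi|$, and we integrate its square in $\Phi$.
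\end{proof}

\subsubsection*{Outline of the Paper}
In Section \ref{sec:wedge} we compute the velocity of a refracted straight interface. It diverges logarithmically at the crossing point, which is enough for Theorem \ref{instant}. Theorem \ref{main} is harder, because the crossing is created by the flow and its shape is not given. We follow a point of the interface toward the jump, and show that at each successive scale a graph solution is close to a refracted straight interface. The proof combines a relative energy estimate in Section \ref{sec:energy} with an improvement of flatness in Section \ref{sec:flat}, in the spirit of De Giorgi \cite{DG}. In Section \ref{sec:proof} we show that the angles and the velocity obey a system of ordinary differential equations as the scale decreases. This system turns the transmitted part of the interface past the vertical after finitely many scales.

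\section{Refracted Interfaces}\label{sec:wedge}
For $m>0$ and $\gamma\in\R$, consider the wedge
\[
\{y<0,\ y<mx\}\cup\{y>0,\ \gamma y<mx\}.
\]
Its upper edge has inclination $\theta_1\in(0,\pi)$, where $\cot\theta_1=\gamma/m$, and its lower edge has inclination $\theta_2=\arctan m$. In the uniform medium, the half-plane $y<mx$ generates the slip field
\[
u^{sl}=\frac{\kappa_2m}{2(1+m^2)}\,\mathrm{sgn}(y-mx)\,(1,m).
\]

\begin{lemma}\label{wedge}
The indicator of the wedge forms a Darcy pair with a velocity $u^*$ for which
\[
W^*(z)=-\beta\log|z|+\Theta(\arg z),
\]
where $\Theta$ is bounded and
\begin{equation}\label{beta}
\beta_1=-\frac{\kappa_1\sin^2\theta_1-\kappa_2\sin^2\theta_2}{\pi(\kappa_1+\kappa_2)},\qquad
\beta_2=\frac{\kappa_1\kappa_2(\sin\theta_1\cos\theta_1-\sin\theta_2\cos\theta_2)}{\pi(\kappa_1+\kappa_2)} .
\end{equation}
If $m$ and $|\gamma-1|/m$ are bounded, then $|\beta|+|\Theta_2|\le Cm^2$ and $|\Theta_1|\le Cm$. In this case $u^*-u^{sl}$ is harmonic in $y<0$, with gradient at most $Cm^2/|z|$.
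\end{lemma}
\begin{proof}
Between the two edges and the two half-axes, let $\Theta'=(-\beta_2/\kappa,\kappa\beta_1)$. In each of the four sectors $u_1^*-iu_2^*=-(\kappa\beta_1-i\beta_2)\log z+\mathrm{const}$ is then holomorphic. Darcy's law requires $\Theta$ to be continuous on the half-axes. In the counterclockwise direction it requires the jump $(\sin\theta_1\cos\theta_1,\kappa_1\sin^2\theta_1)$ at the upper edge, and the jump $-(\sin\theta_2\cos\theta_2,\kappa_2\sin^2\theta_2)$ at the lower edge. The resulting $\Theta$ is periodic exactly when \eqref{beta} holds. We normalize $\Theta(0)=0$. The bounds follow because $m^2+\gamma^2\ge c$.
\end{proof}

For $\kappa_1\neq\kappa_2$, the coefficient $\beta$ vanishes when $\tan\theta_1=\cot\theta_2=\sqrt{\kappa_2/\kappa_1}$. This is a law of definite angles of the kind found in \cite{Mualem}. Small angles do not satisfy it.

The graph property gives dissipation around a line of any slope. The next lemma is a tilted and localized form of the $L^2$ identity of \cite{CCGS}. Fix a smooth cutoff $\one_{[-1,1]}\le\chi\le\one_{(-2,2)}$, and set
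\[
\chi_\ell(x)=\chi(x/\ell),\qquad\Delta_kg(x)=\frac{g(x)-g(x-k)}{k},\qquad\T(r)=\arctan(m+r)-\arctan m .
\]

\begin{lemma}\label{graph}
Let $0\le m\le\Lambda$. Let $g$ be measurable and supported in $|x|\le C_1\ell$, with $|g|\le C_1\ell$. Put $\sigma_g=\one_{y<mx+g(x)}-\one_{y<mx}$. Then $u^0=K^0\sigma_g+u^{sl}$ has a stream function satisfying
\begin{equation}\label{stream}
\psi^0(x,mx+g(x))=\frac{\kappa_2}{2\pi}\,\pv\int\T(\Delta_kg(x))\,dk .
\end{equation}
Moreover, with constants depending only on $\kappa_2$, $\Lambda$ and $C_1$,
\begin{equation}\label{coercive}
\int\sigma_g\,u^0\cdot\nabla\big(\chi_\ell^2(y-mx)\big)\le-c\iint\chi_\ell^2\min(1,|\Delta_kg|^2)\,dk\,dx+\frac C\ell\|g\|_{L^2}^2 .
\end{equation}
\end{lemma}
\begin{proof}
We integrate $-\kappa_2\partial_x\Gamma*\sigma_g$ in the vertical variable. On the graph this gives $\frac{\kappa_2}{2\pi}\int(\T(\Delta_kg)-\T(g(x)/k))\,dk$. Differentiation in $r$ shows that $\pv\int\T(r/k)\,dk=-\pi m|r|/(1+m^2)$. Hence the second term cancels the stream function $-\kappa_2m|y-mx|/(2(1+m^2))$ of $u^{sl}$, and \eqref{stream} follows.

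By bounded a.e.\ approximation and Fatou's lemma, it suffices to prove \eqref{coercive} for smooth $g$. By the divergence theorem, its left side equals $-\frac{\kappa_2}{2\pi}\iint(\chi_\ell^2g)'\,\T(\Delta_kg)$. Let $\T_1(r)=\int_0^r\T$ and
\[
\mathcal G(r)=r\T(r)-\T_1(r)=\int_0^r\frac{r'\,dr'}{1+(m+r')^2}\ge c\min(1,r^2).
\]
Using $g'=k\partial_x\Delta_kg+\partial_k(k\Delta_kg)$ and integrating by parts, we find
\[
\iint(\chi_\ell^2g)'\,\T(\Delta_kg)=\iint\chi_\ell^2\,\mathcal G(\Delta_kg)+\iint(\chi_\ell^2)'\big(g\,\T(\Delta_kg)-k\,\T_1(\Delta_kg)\big).
\]
For $|k|\le(C_1+2)\ell$, the last bracket is bounded by $C(|g(x)|+|g(x-k)|)\min(1,|\Delta_kg|)$, and we use Young's inequality. For larger $|k|$ it equals $k\,\mathcal G(g(x)/k)$. Pairing $k$ with $-k$ leaves $O(|g|^3/k^2)$, whose integral in $k$ is $O(g^2)$.
\end{proof}

From now until the end of the proof of Theorem \ref{main}, we assume $\kappa_1>\kappa_2$ and consider graph solutions with a fixed $V$. By weak continuity, $\rho(t)$ is non-increasing in $y$ for every $t$. We fix $\alpha=1/40$.

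\begin{definition}
A \emph{frame} is a triple $F=(t_0,z_0,m)$ with $z_0=(x_0,-d)$ and $d>0$, such that $(q,v):=\av{W(t_0)}_{z_0,d/2}$ has $v>0$. We associate to it
\begin{equation}\label{coords}
\lambda=\frac dv,\qquad s=\frac{[\kappa]q}{v},\qquad\gamma=1+ms,\qquad X=x-x_0-sy_+,\qquad\Phi=y+d-mX,
\end{equation}
the boxes $Q_r=\{|X|<r,\ |\Phi|<r\}$, and the deviation $\rho'=\rho-\one_{\Phi<0}$. Its \emph{excess} $e(F)$ is given by
\[
e(F)^2=\sup_{\ell\ge1}\ \ell^{-2\alpha}(\lambda\ell)^{-3}\int_{Q_{\lambda\ell}}\rho'(t_0)\,\Phi .
\]
The frame is \emph{$M$-clean} if $\rho'(t_0)=0$ a.e.\ in $Q_{M\lambda}\cap\{|\Phi|>\kappa_2\lambda/4\}$.
\end{definition}

Note that $\rho'\Phi\ge0$. For $m>0$, the set $\{\Phi<0\}$ is the wedge of Lemma \ref{wedge}, with vertex $(x_0+d/m,0)$. It is the shape taken by a line of slope $m$ that is carried across the jump by the flow $(\kappa q,v)$. The number $\lambda$ is the time this flow needs to bring $z_0$ to the jump. For $m=0$ we set $u^*=0$ and $\beta=0$.

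Fix $\Lambda\ge1$ and $v_*>0$. We call a frame \emph{$(\eps,\delta,M)$-admissible} if it is $M$-clean, $t_0+\lambda\le T$, and
\[
0\le m\le\Lambda,\qquad|q|\le\Lambda v,\qquad v_*\le v\le1/\eps,\qquad e(F)\le\eps,\qquad\delta m^3/v\le\eps .
\]

\begin{proposition}\label{step}
There is a constant $C_0$ with the following property. For all $\tau\in(0,\frac1{10})$ and $\delta\in(0,1)$ there is $M_0$ such that the following holds for $M\ge M_0$. Let $F_n$ be $(\eps_n,\delta,M)$-admissible frames of graph solutions $\rho_n$, with $\eps_n\to0$. Then, along a subsequence, there are $t'\in(1-2\tau,1-\tau)$ and $M$-clean frames $F_n'$ at the times $t_{0,n}+t'\lambda_n$ such that, omitting the index $n$,
\[
\lambda'/\lambda\to1-t',\qquad L:=\log(d/d')\to\log\frac1{1-t'},\qquad e(F')\le C_0\tau^\alpha\eps,
\]
and
\begin{equation}\label{increments}
|(q',v')-(q,v)-L\beta|\le\eps^{9/10},\qquad\Big|m'-m-L\frac mv(\beta_2-\kappa_2m\beta_1)\Big|\le C_0\eps .
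\end{equation}
\end{proposition}

The proof occupies the next two sections. Arguing by contradiction, we obtain from it the following statement.

\begin{corollary}\label{onestep}
Fix $\tau<\frac1{10}$ with $C_0\tau^\alpha\le\frac12$. For each $\delta\in(0,1)$ there are $M$ and $\eps_*>0$ such that every $(\eps,\delta,M)$-admissible frame with $\eps\le\eps_*$ has an $M$-clean successor $F'$ with the following properties. Its time lies in $[t_0,t_0+\lambda]$, we have $\lambda'\le\lambda/2$ and $e(F')\le\eps/2$, and \eqref{increments} holds for some $L\in[1,\log(2/\tau)]$.
\end{corollary}

\section{$L^2$ Estimates}\label{sec:energy}
We work with the sequence in Proposition \ref{step} and mostly omit $n$. The equations are invariant under translations in $x$ and $t$ and under dilations of $(z,t)$. We may therefore assume $t_0=x_0=0$ and $\lambda=1$.

Constants denoted by $C$, $c$ or $\lesssim$ may depend on $\tau$ and $\delta$. They do not depend on $n$, nor on $M$ or $\ell$ unless these have been fixed. Constants denoted by $C_0$ are also independent of $\tau$ and $\delta$. The symbol $o(1)$ refers to $n\to\infty$. With $\mu=m/v$, admissibility gives
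\begin{equation}\label{mu}
m^2\mu\lesssim\eps,\qquad\mu\lesssim\eps^{1/3}.
\end{equation}

Let $r_0=\tau\min(v_*,1)/(32\Lambda)$. For $0\le t\le1-\tau$ we move the center of the frame by
\[
\dot z_c=(\kappa_2b_1,b_2),\qquad b(t)=\av{W(t)}_{z_c(t),r_0},\qquad z_c(0)=z_0 .
\]
This equation is solvable by Lemma \ref{velocity}. Write $z_c=(x_c,-d(t))$, so that $d(0)=v$. We define $X$, $\Phi$, $Q_r$ and $\rho'$ at time $t$ by \eqref{coords}, with $z_c(t)$ in place of $z_0$ and with $m$ and $s$ unchanged. The fields $u^*$ and $u^{sl}$ are translated to the vertex $z_*=(x_c+d/m,0)$. We set
\[
\eta=\chi_\ell(X)\chi_\ell(\Phi),\qquad E_\ell=\int\eta^2\rho'\Phi,\qquad N=\sup_{\ell\ge1}\ell^{-3-2\alpha}E_\ell,\qquad g_n(X,t)=\frac1\eps\int_{|\Phi|<r_0}\rho'\,d\Phi .
\]
We always have $E_\ell\le16\ell^3$, and therefore $N$ is continuous in $t$. Also $N(0)\le16\eps^2$. By Lemma \ref{thin},
\begin{equation}\label{area}
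\int_{Q_\ell}|\rho'|\lesssim\sqrt N\,\ell^{2+\alpha}\qquad(\ell\ge1).
\end{equation}

\begin{proposition}\label{energy}
Uniformly in $t\in[0,1-\tau]$, $\ell\ge1$ and $r\in[r_0,\frac34d(t)]$, we have
\begin{gather}
E_\ell(t)\le\big(16+C\ell^{-\alpha}+o(1)\big)\eps^2\ell^{3+2\alpha},\label{Ebound}\\
d(t)=v(1-t+o(1)),\qquad\av{W(t)}_{z_c,r}=(q,v)+\beta\log\frac{v}{d(t)}+o(\eps^{9/10}).\label{drift}
\end{gather}
For each fixed $\ell$ and large $n$,
\begin{equation}\label{dissipation}
\int_0^{1-\tau}\!\!\int_{|X|<\ell}\int_{|k|<1}\min(1,\eps^2|\Delta_kg_n|^2)\,dk\,dX\,dt\le C_\ell\,\eps^2 .
\end{equation}
\end{proposition}
\begin{proof}
We argue by continuity, on an interval where $N\le N_1\eps^2$ and $|b-(q,v)|\le\tau v/2$. The constant $N_1$ is chosen at the end and affects only the $o(1)$ terms. On this interval $\tau v/2\le d\le2v$.

\emph{Step 1. The velocity at the center.} Let $R=\eps^{-3}$. We apply Lemma \ref{velocity}(b) to the pair $(\rho',u-u^*)$ on the dyadic scales between $r$ and $R$. By \eqref{area},
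\[
|\av{W-W^*}_{z_c,r}-\av{W-W^*}_{z_c,R}|\lesssim\sqrt NR^\alpha=o(\eps^{9/10}).
\]
Both $\av{W(0)}_{z_0,R}$ and $\dot z_c$ are $O(1/\eps)$. So $\av{W}_{z_c,R}$ varies in time by $O(\eps^2)$, by Lemma \ref{velocity}(b) and (c). The same holds for $\av{W^*}_{z_c,R}$, since $W^*$ has mean oscillation $O(m)$ on every ball and $z_c-z_*=-(d/m,d)$ moves by $O(v/m)$. By the mean value property and the oddness of $u^{sl}$, we have $\av{W^*}_{z_c,r}=-\beta\log d(t)+\mathrm{const}$, with a constant independent of $t$ and $r$.

Comparison with $t=0$, $r=v/2$ gives the second formula in \eqref{drift}. In particular
\begin{equation}\label{bdrift}
|b-(q,v)|\lesssim m^2+\eps^{9/10}=o(v).
\end{equation}
This gives the first formula and improves the assumption on $b$. At $t=0$ that assumption was not used.

\emph{Step 2. The energy identity.} For $\ell\ge\eps^{-1/\alpha}$, the bound \eqref{Ebound} follows from $E_\ell\le16\ell^3$. So let $\ell\le\eps^{-1/\alpha}$. Put $X^0=x-x_c$ and $\Phi^0=y+d-mX^0$, and let
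\[
\Omega=\{|X^0|<C_1\ell,\ |\Phi^0|<C_1\ell\},\qquad\sigma=\rho'\one_\Omega,\qquad\E=(N+\eps^2)\ell^{3+2\alpha},
\]
where $C_1\ge4$ is so large that $Q_{4\ell}\subset\Omega$. Then
\begin{equation}\label{basic}
\int|\sigma\Phi|\lesssim\E,\qquad\int|\sigma|\lesssim(\ell\E)^{1/2},\qquad\eps\ell\int|\sigma|\lesssim\ell^{-\alpha}\E .
\end{equation}
Let $b^*=\av{W^*}_{z_c,r_0}$ and $U^*=u^*-(\kappa b_1^*,b_2^*)$. By Lemma \ref{velocity}(a) and \eqref{area}, in $Q_{2\ell}$ we have
\begin{equation}\label{split}
u=(\kappa b_1,b_2)+U^*+K\sigma+U^f,\qquad|U^f|\lesssim\sqrt N\ell^\alpha,\qquad|\nabla U^f|\lesssim\sqrt N\ell^{\alpha-1}\ \text{ in }y<0 .
\end{equation}
With $\varpi=sb_2-[\kappa]b_1$, a direct computation gives
\begin{equation}\label{frame}
\big(\partial_t+(\kappa b_1,b_2)\cdot\nabla\big)(X,\Phi)=\varpi\one_{y>0}\,(-1,m),
\end{equation}
and $|\varpi|\lesssim m^2+\eps^{9/10}$ by \eqref{bdrift}.

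We test \eqref{transport} with $\zeta=\eta^2\Phi$. Since $\zeta\one_{\Phi<0}$ is Lipschitz and $u$ is divergence free,
\[
\frac{d}{dt}E_\ell=\int\sigma(\partial_t+u\cdot\nabla)\zeta=I_1+I_2+I_3+I_4 ,
\]
where
\[
I_1=\int\sigma U^f\cdot\nabla\zeta,\quad|I_2|\lesssim|\varpi|\int_{y>0}|\sigma|\Big(m+\frac{|\Phi|}\ell\Big),\quad I_3=\int\sigma U^*\cdot\nabla\zeta,\quad I_4=\int\sigma K\sigma\cdot\nabla\zeta .
\]
Here $\nabla\zeta=\eta^2\nabla\Phi+O(|\Phi|/\ell)$ and $\nabla\Phi=e_2+O(m)$. By \eqref{basic} and \eqref{split}, $|I_1|\lesssim\E/\ell$.

For the other terms we distinguish two cases. Choose $c_1>0$ so that $\mu\ell\le c_1$ implies $m|X|\le d/2$ and $m|X^0|\le d/2$ in $\Omega$.

\emph{Step 3. Boxes with $\mu\ell>c_1$.} These boxes may contain the vertex, and we do not use the graph property in them. By \eqref{mu}, we have $\ell^{-1}\lesssim\eps^{1/3}$ and $m^2+\eps^{9/10}\lesssim\eps\ell$. Outside the disc $|z-z_*|<\eps^2$, Lemma \ref{wedge} gives $|U^*|\lesssim m|\log\eps|$ and $|U^*_2|\lesssim m^2|\log\eps|$ in $\Omega$. Hence, by \eqref{basic},
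\[
|I_2|+|I_3|\lesssim|\log\eps|\,(\ell^{-\alpha}\E+\eps^4)=o(1)\E .
\]
The commutator $[\eta,K]$ has kernel $O(\ell^{-1}|z-z'|^{-1})$, so that
\[
I_4\le\int\eta\sigma\,K(\eta\sigma)\cdot\nabla\Phi+\frac C\ell\iint\frac{|\sigma(z)\sigma(z')|}{|z-z'|}+\frac C\ell\int|\sigma\Phi||K\sigma| .
\]
By \eqref{signs} and Young's inequality, the first term is at most $Cm^2\int|\sigma|\lesssim\ell^{-\alpha}\E$. (The speed $m^2$ is the one allowed for mixing across a stable line of slope $m$ by the relaxation in \cite{Sz}.) Splitting at $|z-z'|=\eps^2$, we bound the double integral by $C\eps^2\int|\sigma|+C|\log\eps|\|\mathsf a\|_{L^2}^2\lesssim|\log\eps|\,\E$. By H\"older's inequality and the $L^{20}$ bound for $K$, the last integral is at most $C\E(\ell^3/\E)^{1/20}\lesssim\eps^{-1/10}\E$. Thus $I_4\le o(1)\E$.

\emph{Step 4. Boxes with $\mu\ell\le c_1$.} Now the strip $\Sigma=\Omega\cap\{|\Phi|\le d/4\}$ lies in $y\le-d/4$, and $\Omega\cap\{y>0\}$ lies in $\Phi>d/4$. In $\Omega$, the functions $\Phi$ and $\Phi^0$ have the same sign and comparable size, and $|z-z_*|$ is comparable to $d/m$. Lemma \ref{wedge} and \eqref{mu} give
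\begin{equation}\label{Ustar}
|U^*|\lesssim m\ \text{ in }\Omega,\qquad|U^*-u^{sl}|\lesssim\eps|z-z_c|\ \text{ in }\Sigma .
\end{equation}
We have $u^{sl}\cdot\nabla\Phi=0$ in $\Sigma$, and $m\int_{\Sigma^c}|\sigma|\lesssim m\E/d\lesssim\mu\E$. Therefore $|I_2|+|I_3|\lesssim(\mu+\ell^{-\alpha})\E$.

It remains to bound $I_4$. Call a quantity \emph{negligible} if it is $O((\mu+\ell^{-1/2})\E)$. By Lemma \ref{thin} and the Cauchy--Schwarz inequality,
\begin{equation}\label{negligible}
\int|\sigma|\Big(m\one_{|\Phi|>d/4}+\frac{|\Phi|}\ell\one_{|\Phi|>\min(\ell,d/4)}\Big)\big(|K\sigma|+|K^0\sigma|\big)\quad\text{is negligible.}
\end{equation}
Let $\chi_0=\chi_\ell(X^0)$ and $\zeta^0=\chi_0^2\Phi^0$. In $\Omega$, the difference $|\nabla\zeta-\nabla\zeta^0|$ is bounded by a multiple of the first bracket in \eqref{negligible}. Also $|u^{sl}\cdot\nabla\zeta^0|\lesssim|\Phi|/\ell$. Hence, up to negligible terms,
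\[
I_4=\int\sigma(K^0\sigma+u^{sl})\cdot\nabla\zeta^0+\int\sigma(K-K^0)\sigma\cdot\nabla\zeta^0 .
\]
For a.e.\ $t$ we have $\sigma=\sigma_g$, where $g$ is the height of the graph above the line $\Phi^0=0$, truncated to $\Omega$. By \eqref{coercive}, the first integral is at most $-c\mathcal D_\ell+C\E/\ell$, where $\mathcal D_\ell=\iint\chi_0^2\min(1,|\Delta_kg|^2)$.

In the second integral we write $\nabla\zeta^0=\chi_0^2e_2+O(m+|\Phi|/\ell)$. For $z\in\Sigma$, the kernel of $K-K^0$ is $O((|x-x'|+d)^{-2})$ by \eqref{green}. So $\int_\Sigma|\sigma||(K-K^0)\sigma|\lesssim\E/d$. With \eqref{negligible}, this shows that the $O$-term is negligible. By symmetry of the form, the remaining term satisfies
\[
\int\chi_0^2\sigma\big((K-K^0)\sigma\big)_2\le\int\chi_0\sigma\big((K-K^0)(\chi_0\sigma)\big)_2+C\iint\frac{|\chi_0(z)-\chi_0(z')|^2}{|z-z'|^2}|\sigma(z)\sigma(z')| .
\]
By \eqref{signs} and \eqref{basic}, this is at most $C\E/\ell$.

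\emph{Step 5. Conclusion.} With $\mathcal D_\ell=0$ in the case of Step 3, we have shown that
\[
\frac d{dt}E_\ell+c\mathcal D_\ell\le\big(C\ell^{-\alpha}+o(1)\big)(N+\eps^2)\ell^{3+2\alpha}.
\]
Hence $N(t)\le16\eps^2+C\int_0^t(N+\eps^2)$. Gronwall's inequality gives $N\le C'\eps^2$, and the choice $N_1=2C'$ closes the continuity argument. Integrating the differential inequality once more gives \eqref{Ebound}. It also gives \eqref{dissipation}, because a fixed $\ell$ falls under Step 4 for large $n$, and $\eps g_n$ is a truncation of $g$ for $|X|<C_1\ell$.
\end{proof}

\section{Improvement of Flatness}\label{sec:flat}
\subsection{Removal of Needles}
The estimate \eqref{dissipation} does not prevent the energy from concentrating in thin vertical needles of one fluid inside the other. We show that such needles fall back into the interface at speed $\kappa$, and we make this exact by a De Giorgi iteration.

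\begin{lemma}\label{needles}
Let $M$ be large and $\vartheta>0$. For large $n$ and $\frac12\le t\le1-\tau$, we have $\rho'(t)=0$ a.e.\ in $Q_{2M/3}\cap\{|\Phi|>2\vartheta\}$.
\end{lemma}
\begin{proof}
We may assume $\vartheta\le1$. We treat the region $\Phi>0$, where $\rho'=\rho$. For $\Phi<0$, replace $\rho$, $\Phi$ and $-\kappa e_2$ by $1-\rho$, $-\Phi$ and $\kappa e_2$.

Use \eqref{split} with $\ell=M$, and put $\tilde u=u-K\sigma$. By \eqref{frame} and \eqref{Ustar}, in $Q_M$ we have
\[
|(\partial_t+\tilde u\cdot\nabla)X|\le C,\qquad(\partial_t+\tilde u\cdot\nabla)\Phi=o(1),\qquad\partial_y\Phi=1+o(1),
\]
with $C$ independent of $M$. For the last two statements, note that either $d>4M$, in which case $Q_M\subset\Sigma$, or else $m\lesssim M\mu=o(1)$. Let $h_1(t)=\max(\kappa_2(1-2t)/4,\vartheta)$ and
\[
H=\min\{\Phi-h_1(t),\ M-C_2t-|X|,\ M-C_2t-\Phi\}.
\]
For a large constant $C_2$ independent of $M$, we obtain
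\begin{equation}\label{barrier}
\big(\partial_t+(\tilde u-\kappa e_2)\cdot\nabla\big)H\le-\kappa_2/4\qquad\text{a.e.\ in }\{H>0\}.
\end{equation}
Since the frame is $M$-clean, $\rho(0)=0$ in $\{H>0\}$.

From here on, constants may depend on $M$ and $\vartheta$. Let $H_j=\vartheta(1-2^{-j})$. Let $\xi_j$ be the function of $H$ that equals $0$ below $H_j$, equals $1$ above $H_{j+1}$, and is linear in between. Set $Y_j=\sup_t\int\xi_j\rho$, so that $Y_0\lesssim\eps^2$. We claim that $Y_j\le256^{2-j}Y_0$. This is clear for $j\le2$. Suppose that it holds up to the index $j+1$, where $j\ge1$.

Write $\sigma-\xi_j\rho=(\sigma-\xi_0\rho)+\sum_{i<j}(\xi_i-\xi_{i+1})\rho$. The first term is supported at distance at least $c$ from $\{H>H_{j+2}\}$, and the $i$-th term of the sum at distance at least $c2^{-i}$. On that set, therefore,
\[
|K(\sigma-\xi_j\rho)|\lesssim\eps+\sum_{i<j}4^iY_i\lesssim\eps .
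\]
Next write $K(\xi_j\rho)=-\kappa(\xi_j\rho\,e_2+\nabla p_j)$, where $\nabla\cdot(\kappa\nabla p_j)=-\partial_y(\kappa\xi_j\rho)$ and $p_j\to0$ at infinity. The Gagliardo--Nirenberg inequality gives
\[
\|p_j\|_{L^\infty}\lesssim\|\nabla p_j\|_{L^4}^{1/2}\|\nabla p_j\|_{L^{4/3}}^{1/2}\lesssim Y_j^{1/2}.
\]
Since $\rho$ is monotone in $y$, the total variation of $\xi_j\rho$ on a vertical line is at most $2\int\rho|\partial_y\xi_j|\,dy$. So $\partial_y(\kappa\xi_j\rho)$ is a measure of mass at most $C2^jY_{j-1}$. Testing the equation for $p_j$ with $p_j$, we get $\|\nabla p_j\|_{L^2}^2\lesssim2^jY_{j-1}^{3/2}$.

Where $\rho=1$ and $H>H_{j+2}$, we now have $u=\tilde u-\kappa e_2-\kappa\nabla p_j+O(\eps)$. Testing \eqref{transport} with $\xi_{j+2}$ and using \eqref{barrier}, we find
\[
Y_{j+2}\lesssim2^j\sup_t\int\xi_j\rho\,|\nabla p_j|\lesssim4^jY_{j-1}^{5/4}.
\]
This proves the claim once $Y_0$ is small. Hence $\rho=0$ in $\{H>\vartheta\}$, which gives the lemma for $M\ge3(C_2+1)$.
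\end{proof}

\subsection{The Linear Limit}
We pass to a subsequence along which
\[
m\to\bar m,\qquad v\to\bar v\in[v_*,\infty],\qquad\eps^{-1}\mu(\beta_2-\kappa_2m\beta_1)\to S_0 .
\]
The last limit is finite by \eqref{mu}, and $\bar m=0$ if $\bar v<\infty$. Let $\mathcal L_t$ be the Fourier multiplier with symbol
\[
\mathcal L_t(\xi)=\frac{\kappa_2|\xi|}{2(1+\bar m^2)}\Big(1+Ae^{-2\bar v(1-t)|\xi|}\Big),
\]
where the exponential is absent if $\bar v=\infty$. Let $P_t$ be the kernel with symbol $\exp(-\int_0^t\mathcal L_{t_1}(\xi)\,dt_1)$. We have $\mathcal L_t(\xi)\ge|\xi|/C_0$, and $|\partial_\xi^j\mathcal L_t(\xi)|\le C_j|\xi|^{1-j}$ uniformly in $t$ and $\bar v$. A dyadic decomposition in $\xi$ gives
\begin{equation}\label{poisson}
|P_t^{(j)}(X)|\le C_0(1+|X|)^{-2-j},\qquad j=0,1,2,\quad\tfrac12\le t\le1 .
\end{equation}

\begin{lemma}\label{linear}
Along a subsequence, $g_n(\cdot,t)\rightharpoonup g(\cdot,t)$ in $L^2_{loc}$ for every $t\in[0,1-\tau]$, and $g_n\to g$ in $L^2((-\frac M2,\frac M2)\times(\frac12,1-\tau))$. We have $\int_{|X|<\ell}g(X,0)^2dX\le4\ell^{3+2\alpha}$ for $\ell\ge1$. For $t\ge\frac12$,
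\begin{equation}\label{representation}
\partial_Xg(\cdot,t)=S_0\log\frac1{1-t}+P_t'*g(\cdot,0).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{thin} and \eqref{Ebound}, $\int_{|X|<\ell}g_n^2\lesssim\ell^{3+2\alpha}$ for $\ell\geq1$, with constant $4$ at $t=0$. Fix $\ell\geq1$ and $\varphi\in C_c^\infty(-\ell,\ell)$. We test \eqref{transport} with $\zeta=\varphi(X)\chi(\Phi/r_0)$, which is supported in $\Sigma$. By Lemma \ref{thin}, the part of $\rho'$ in $|\Phi|>r_0$ contributes $O(\eps^2)$ to both sides. Thus
\[
\int\rho\zeta=\mathrm{const}+\eps\int g_n\varphi+O(\eps^2),\qquad\frac d{dt}\int\rho\zeta=\int_{\Phi<\eps g_n}(u-\dot z_c)\cdot\nabla\zeta+O(\eps^2).
\]
A field $\nabla^\perp\psi\in L^4_{loc}$ contributes $-\int\varphi'(X)\,\psi|_{\Phi=\eps g_n}\,dX$ to the last integral. This follows from the divergence theorem for smooth $g_n$, and by approximation in general. Put $\sigma_\flat=\sigma\one_{|\Phi|<r_0}$ and $g^\ell_n=g_n\one_{|X|<C_1\ell}$. By \eqref{split},
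\[
u-\dot z_c=(K^0\sigma_\flat+u^{sl})+(K-K^0)\sigma_\flat+K(\sigma-\sigma_\flat)+(U^*-u^{sl})+U^f .
\]
We compute the five contributions in turn.

The first is given by \eqref{stream}, with $\eps g_n^\ell$ in place of $g$. By \eqref{dissipation}, the range $|k|<k_0$ contributes $O(\eps\sqrt{k_0})$ in $L^2(dt)$. For $|k|>k_0$ we use $\T(r)=r/(1+m^2)+O(r^2)$, with error $O(\eps^2/k_0)$. Since $k_0$ is arbitrary, the contribution is
\[
-\frac{\eps\kappa_2}{2(1+m^2)}\int g_n^\ell\,|\partial_X|\varphi+o(\eps)\qquad\text{in }L^2(dt).
\]

The second field has stream function
\[
-\frac{\kappa_2A}{2\pi}\int\frac{x-x'}{(x-x')^2+(y+y')^2}\,\sigma_\flat(z')\,dz' .
\]
This is $o(\eps)$ if $\bar v=\infty$. Otherwise $m\to0$, and we may replace $y+y'$ by $-2d$ with error $o(\eps)$. The contribution is then $-\frac12\eps\kappa_2A\int g_n^\ell\,|\partial_X|e^{-2d|\partial_X|}\varphi+o(\eps)$.

The density $\sigma-\sigma_\flat$ has mass $O(\eps^2)$, and the kernel of the stream function is $O(|z-z'|^{-1})$. Splitting at $|z-z'|=\eps^2$, we see that the third contribution is $O(\eps^2|\log\eps|)$.

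By \eqref{Ustar}, the fourth contribution is $\int\varphi\,(U^*\cdot\nabla\Phi)|_{\Phi=0}\,dX+O(\eps^2)$. By Lemma \ref{wedge} and \eqref{drift},
\[
(U^*\cdot\nabla\Phi)|_{\Phi=0}=-(\beta_2-\kappa_2m\beta_1)\log\Big(1-\frac{mX}d\Big)=\frac{\eps S_0X}{1-t}+o(\eps).
\]

By \eqref{split}, the fifth contribution is $O(\eps)$. If $\int\varphi=0$, the constant part of $U^f$ contributes only $O(\eps^2)$. The rest contributes at most $C_\varphi\eps\ell^{\alpha-1}$, with $C_\varphi$ independent of $\ell$.

It follows that $\int g_n\varphi$ is, up to $O(\eps)$, bounded in $H^1(0,1-\tau)$. This gives the weak convergence, uniformly in $t$. Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
\begin{equation}\label{limit}
\frac d{dt}\int g\varphi=\frac{S_0}{1-t}\int X\varphi-\int g\,\mathcal L_t\varphi\qquad\text{whenever }\int\varphi=0 .
\end{equation}
For such $\varphi$ we have $\mathcal L_t\varphi=O(|X|^{-3})$ and $\int X\mathcal L_t\varphi=0$. So $g-S_0X\log\frac1{1-t}$ solves \eqref{limit} without the source. Since $\alpha<1$, truncation extends this equation to $\varphi=\phi'$ with $|\phi^{(j)}|\le C_j(1+|X|)^{-2-j}$. The solutions of the backward equation $\partial_t\phi=\mathcal L_t\phi$ with final data in $C_c^\infty$ satisfy these bounds. Testing with their derivatives gives \eqref{representation}.

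Finally, fix $k_0<1$. By Lemma \ref{needles}, for large $n$ we have $\eps|\Delta_kg_n|\le1$ when $|X|<M/2$, $t\ge\frac12$ and $k_0/2<k<k_0$. So by \eqref{dissipation}, $g_n$ differs from its convolution with a mollifier supported in $(k_0/2,k_0)$ by $O(\sqrt{k_0})$ in $L^2((-\frac M2,\frac M2)\times(\frac12,1-\tau))$. The convolutions converge strongly, and hence so does $g_n$.
\end{proof}

\subsection{The Next Frame}
\begin{proof}[Proof of Proposition \ref{step}]
Choose $t'\in(1-2\tau,1-\tau)$ and a subsequence such that $g_n(\cdot,t')\to g(\cdot,t')$ in $L^2(-\frac M2,\frac M2)$. Define the frame $F'$ at time $t'$ by
\begin{equation}\label{newframe}
z_0'=z_c(t')+\eps g(0,t')e_2,\qquad m'=m+\eps\,\partial_Xg(0,t').
\end{equation}
The first inequality in \eqref{increments}, and the limits of $\lambda'$ and $L$, follow from \eqref{drift} and Lemma \ref{velocity}(b). The second inequality follows from \eqref{representation}, since $|P_{t'}'*g(\cdot,0)(0)|\le C_0$.

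Let $\tilde g(X)=g(X,t')-g(0,t')-X\partial_Xg(0,t')$. By \eqref{representation},
\[
\tilde g(X)=\int\big(P_{t'}(X-Y)-P_{t'}(-Y)-XP_{t'}'(-Y)\big)g(Y,0)\,dY .
\]
By \eqref{poisson}, $|\tilde g(X)|\le C_0X^2$ for $|X|\le1$. For $|X|<r$ with $r\ge1$, we split the integral at $|Y|=2r$, and use Young's inequality for the inner part and Taylor's formula for the outer part. This gives
\begin{equation}\label{remainder}
\int_{|X|<r}\tilde g^2\le C_0r^{3+2\alpha}\qquad\text{for all }r>0 .
\end{equation}

Let $s'$, $X'$, $\Phi'$ and $Q_r'$ belong to $F'$. We have $|s'-s|\lesssim(m^2+\eps^{9/10})/v=o(1)$, and so $m|s'-s|\lesssim\eps$ by \eqref{mu}. Since $y_+\lesssim|X|+|\Phi|$, it follows that for $r\ge\lambda'$ we have $Q_r'\subset Q_{2r}$, and $|\Phi'-\Phi|\le C\eps r$ in $Q_r'$.

Suppose first that $\lambda'\le r\le M/4$. By Lemma \ref{needles}, in $Q_r'$ the functions $\rho(t')$ and $\one_{\Phi'<0}$ differ only where $|\Phi|=o(1)$. There $y<0$ and $X'=X$. In particular $F'$ is $M$-clean, because $\lambda'\le\frac14$. By the strong convergence and \eqref{remainder},
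\[
\int_{Q_r'}(\rho-\one_{\Phi'<0})\Phi'\le\frac{\eps^2}2\int_{|X|<r}\tilde g^2+o(\eps^2)\le C_0\eps^2r^{3+2\alpha}.
\]
If $r\ge M/4$, we treat the regions $|\Phi|>2C\eps r$ and $|\Phi|\le2C\eps r$ separately. By \eqref{Ebound},
\[
\int_{Q_r'}(\rho-\one_{\Phi'<0})\Phi'\le2E_{2r}(t')+C\eps^2r^3\le C_0\eps^2r^{3+2\alpha},
\]
provided that $M_0$ is large in terms of $\tau$ and $\delta$. Together these bounds give $e(F')^2\le C_0(\lambda')^{2\alpha}\eps^2$. Since $\lambda'\le2\tau$ for large $n$, the proof is complete.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}
We first study the system that \eqref{increments} discretizes. Put $w=-q/v$, so that $\gamma=1-[\kappa]wm$, and let
\[
D=[\kappa](1+m^2)+\kappa_2(1-\gamma^2),\qquad J=\frac{\kappa_1\kappa_2[\kappa](\gamma-m^2)}{D}.
\]
In these variables, \eqref{beta} becomes
\begin{equation}\label{betaJ}
\beta_1=-\frac{m^2D}{\pi(\kappa_1+\kappa_2)(m^2+\gamma^2)(1+m^2)},\qquad\beta_2=-\beta_1wJ .
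\end{equation}
We consider Lipschitz functions $w$, $m>0$ and $v>0$ of a variable $\varsigma$ that satisfy
\begin{equation}\label{ode}
w'=1-w^2J+\nu_1,\qquad(\log m)'=wJ+\kappa_2m+\nu_2,\qquad(\log v)'=wJ+\nu_3,\qquad|\nu_i|\le\nu .
\end{equation}

\begin{lemma}\label{runaway}
There are positive constants $\Lambda\ge1$, $\nu$, $c_0$, $m_*$ and $C$, depending only on $\kappa_1>\kappa_2$, with the following property. Suppose that \eqref{ode} holds on $[0,S]$, that $\gamma\ge-2c_0$ there, and that $|w(0)|\le\nu$ and $m(0)\le m_*$. Then $S\le C\log(1/m(0))$, and on $[0,S]$
\[
|w|\le\Lambda,\qquad m\le\Lambda,\qquad D\ge\frac{[\kappa]}2,\qquad v\ge\frac{v(0)}2,\qquad\frac mv\le C\frac{m(0)^{1/2}}{v(0)} .
\]
\end{lemma}
\begin{proof}
If $w\ge0$ and $\gamma\ge-1$, then $D\ge[\kappa](1+m^2)$ and $|J|\le\kappa_1\kappa_2$. Let $w_1=(4\kappa_1\kappa_2)^{-1/2}$. We follow the solution through three stages, as far as it is defined.

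While $|w|\le w_1$ and $m$ is small, we have $J=\kappa_1\kappa_2+O(m)$ and $w'\ge\frac12$. So $w$ reaches $w_1$ in bounded time, during which $m\le Cm(0)$ and $v\ge v(0)/2$. Afterwards $w\ge w_1$, since $w'>0$ at $w=w_1$.

There is $J_0>0$ such that $J\ge J_0$ when $\frac12\le\gamma\le1$ and $m\le\frac12$. Let $w_2=(2/J_0)^{1/2}$ and $m_1=\min(\frac12,\frac1{2[\kappa]w_2})$. While $m\le m_1$ we have $w\le w_2$, since $w'<0$ at $w=w_2$. In this stage $\log m$ and $\log v$ grow at a rate of at least $J_0w_1/2$. So $m$ reaches $m_1$ within time $C\log(1/m(0))$, and $\int m\,d\varsigma\le C$. Meanwhile $\log(m/v)$ increases by at most $C+C\nu\log(1/m(0))$, and we require $C\nu\le\frac12$.

For the last stage, consider first the exact system $\nu_i=0$, started at $m=m_1$ and $w\in[w_1,w_2]$. It gives
\[
\gamma'=-[\kappa]m(1+\kappa_2wm)\le-[\kappa]m .
\]
While $\gamma\ge0$, we have $wm\le1/[\kappa]$ and $J\ge-\kappa_1\kappa_2m^2$. Hence
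\[
(\log m)'\ge-\frac{\kappa_1\kappa_2}{[\kappa]}\,m\ge\frac{\kappa_1\kappa_2}{[\kappa]^2}\,\gamma' .
\]
So $m$ is bounded below, $m$ and $w$ are bounded above, and $\gamma$ crosses zero at a definite speed. For a small $c_0$, all these trajectories therefore reach $\gamma=-3c_0$ in bounded time, within a compact subset of $\{w>0,\ m>0,\ \gamma>-1\}$. By Gronwall's inequality, for small $\nu$ the perturbed trajectories stay close to them and reach $\gamma<-2c_0$. In this stage $m$ and $v$ change by bounded factors. At its start $v\ge cv(0)m(0)^{-1/2}$, so the lower bound on $v$ persists if $m_*$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By scaling we may assume $h=V$, so that $T>1$. Take $\Lambda$, $\nu$ and $c_0$ from Lemma \ref{runaway}, and let $v_*=V/4$. Take $C_0$ and $\tau$ from Proposition \ref{step} and Corollary \ref{onestep}. Let $\delta<\Lambda^{-3}$ be small in terms of these constants, as specified in Step 3, and let $M$ and $\eps_*$ be given by the corollary.

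If the theorem fails, there are graph solutions on $[0,T]$ with data $-h+a_ng_{0,n}$, where $a_n\to0^+$ and $g_{0,n}\to g_0$ in $L^\infty$. We derive a contradiction for large $n$.

\emph{Step 1. A frame whose slope dominates its excess.} Let $P_t$ be the kernel with $\bar m=0$ and $\bar v=V$. The symbol of $P_1'$ is smooth and non-zero away from the origin. Since $g_0$ is bounded and non-constant, $P_1'*g_0$ is non-zero at some point $x_0$. After a reflection in $x$, we may assume that it is positive there.

Consider the frames $(0,(x_0,-h),0)$. Applying Lemma \ref{velocity}(b) to $(\rho(0)-\one_{y<-h},u(0)-Ve_2)$ on all dyadic scales above $h/2$, we get $(q,v)=(0,V)+O(a_n)$. Hence $\lambda\to1$. For $\eps_n=Ca_n$ and any fixed $M'\ge M$, these frames are $(\eps_n,\delta,M')$-admissible when $n$ is large.

We apply Proposition \ref{step} with a small $\tau_0$ in place of $\tau$. Here $S_0=0$ and $g(\cdot,0)=C^{-1}g_0(x_0+\cdot)$. By \eqref{representation} and \eqref{newframe}, we obtain $M$-clean frames $F_1$ with
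\[
m_1=a_n(P_{t'}'*g_0)(x_0),\qquad e(F_1)\le\eps_1:=C_0\tau_0^\alpha Ca_n,\qquad(q_1,v_1)\to(0,V).
\]
From now on subscripts count successive frames of one solution. As $\tau_0\to0$, we have $P_{t'}'\to P_1'$ in $L^1$. We may therefore fix $\tau_0$ so that $m_1\ge8C_0\eps_1$ and $1+3\tau_0<T$. The numbers $\lambda_k$ below at least halve at each step. So every frame we construct satisfies $t_k+\lambda_k\le t_1+2\lambda_1<T$.

\emph{Step 2. Decay of the excess.} We apply Corollary \ref{onestep} repeatedly, with $\eps_k=2^{1-k}\eps_1$, as long as $\eps_k\ge\delta m_k^3/v_k$. While $m_1/2\le m_k\le2m_1$ and $(q_k,v_k)$ is close to $(0,V)$, the frames are admissible, and there are at most $C\log(1/m_1)$ such steps. By \eqref{increments} and $|\beta|\le Cm^2$,
\[
|m_k-m_1|\le2C_0\eps_1+Cm_1^3\log\frac1{m_1}\le\frac{m_1}3,\qquad|(q_k,v_k)-(q_1,v_1)|\le C\eps_1^{9/10}+Cm_1^2\log\frac1{m_1}.
\]
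So these conditions persist by induction. We arrive at an $M$-clean frame with $0<m=o(1)$, $(q,v)=(0,V)+o(1)$ and excess at most $\delta m^3/v$.

\emph{Step 3. Growth of the slope.} From this frame on we take $\eps_k=\delta m_k^3/v_k$, and we apply Corollary \ref{onestep} as long as $\gamma_k>-c_0$. Suppose that $F_k$ has excess at most $\eps_k$ and satisfies the bounds of Lemma \ref{runaway}. Then $\mu_k=m_k/v_k=o(1)$ uniformly in $k$. So $\eps_k\le\eps_*$, and $F_k$ is admissible.

Assign to this step the length $\Delta\varsigma=L|\beta_1|/v_k$. By \eqref{betaJ}, we have $\beta_1<0$, and $\Delta\varsigma$ is comparable to $m_k^2/v_k=o(1)$, with constants independent of $\delta$. Since $m_k\ge v_*\mu_k$, we also have $\eps_k^{9/10}\le Cm_k^2\mu_k^{7/10}=o(m_k^2)$. Thus \eqref{increments} and \eqref{betaJ} give
\begin{gather*}
\Delta w=\big(1-w^2J+o(1)\big)\Delta\varsigma,\qquad\Delta\log v=\big(wJ+o(1)\big)\Delta\varsigma,\\
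\Delta\log m=\big(wJ+\kappa_2m+O(\delta)+o(1)\big)\Delta\varsigma .
\end{gather*}
The constant in $O(\delta)$ depends only on $C_0$, $\Lambda$, $\kappa_1$ and $\kappa_2$. We choose $\delta$ so that this term is at most $\nu/2$.

For large $n$, the piecewise linear interpolant of $(w,\log m,\log v)$ then solves \eqref{ode} up to the node $k+1$, with $\gamma\ge-2c_0$. By Lemma \ref{runaway}, the frame $F_{k+1}$ satisfies the same bounds. Moreover $e(F_{k+1})\le\eps_k/2\le\eps_{k+1}$, so the induction continues. For fixed $n$, the total length is bounded by the lemma. Then $\log m$ and $\log v$ are bounded by \eqref{ode}, so the lengths $\Delta\varsigma$ are bounded below. The process therefore stops after finitely many steps.

\emph{Step 4. The contradiction.} The last frame has $-2c_0\le\gamma\le-c_0$. Hence $1/([\kappa]\Lambda)\le m\le\Lambda$, its excess is at most $1/v$, and $v=m/\mu\to\infty$ as $n\to\infty$. Normalize $\lambda=1$.

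The upper edge of the wedge now leans past the vertical by a definite angle. So $Q_{Cv}$ contains two squares of side $cv$, one vertically above the other, such that the upper one lies in $\{\Phi<0\}$ and the lower one in $\{\Phi>0\}$. Since $\rho$ is non-increasing in $y$, this forces $\int_{Q_{Cv}}|\rho'|\ge c^2v^2$. On the other hand, the bound on the excess and Lemma \ref{thin} give $\int_{Q_{Cv}}|\rho'|\le Cv^{1+\alpha}$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{instant}]
After a translation and a reflection, we may assume $x_0=0$ and $m>0$. Let $b_r(t)=\av{W(t)}_{0,r}$. As $r\to0$, the density $\rho(rz,0)$ converges in $L^1_{loc}$ to $\one_{y<mx}$. This is the wedge with $\gamma=1$, for which \eqref{beta} gives $\beta=(\beta_1,0)$ with $\beta_1$ as in \eqref{profile}. By Lemma \ref{velocity}(b), scaling and Lemma \ref{wedge}, we have $b_r(0)-b_{2r}(0)\to\beta\log2$. Summing over dyadic scales, we find
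\[
b_r(0)=(\beta+o(1))L,\qquad L=\log(1/r).
\]
By Lemma \ref{velocity}(c) and Gronwall's inequality, $|b_r(t)-b_r(0)|\le C$ for $t\le2r/L$.

For $0\le\varsigma\le2$, set
\[
\rho_r(z,\varsigma)=\rho(rz,r\varsigma/L),\qquad u_r(z,\varsigma)=L^{-1}u(rz,r\varsigma/L).
\]
This pair solves \eqref{transport}. By Lemma \ref{velocity}(b), $u_r\to(\kappa\beta_1,0)$ in $L^2_{loc}$, uniformly in $\varsigma$. Hence the $\rho_r$ are weak-$*$ equicontinuous in $\varsigma$, and every limit solves
\[
\partial_\varsigma\bar\rho+\kappa(y)\beta_1\partial_x\bar\rho=0,\qquad\bar\rho(0)=\one_{y<mx}.
\]
The only bounded solution is $\bar\rho=\one_{y<m(x-\kappa\beta_1\varsigma)}$. Since it is an indicator function and $0\le\rho_r\le1$, the convergence holds in $L^1_{loc}$, uniformly in $\varsigma$. For $r=r(t)$ we have $tL/r\to1$, which gives \eqref{profile}.

Finally, $[\kappa]\beta_1<0$. For $\kappa_1\beta_1<x<\kappa_2\beta_1$, the limit equals $1$ just above $y=0$ and $0$ just below it. So $\rho(t)$ fails to be non-increasing in $y$ for every small $t>0$.
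\end{proof}

\end{document}
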